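\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{d-1}}
\def\RR{\mathbb{R}}
\def\CH{\mathcal{H}}
\def\CL{\mathcal{L}}
\def\va{\varepsilon}
\def\al{\alpha}
\def\be{\beta}
\def\la{\langle}
\def\ra{\rangle}
\def\proj{\operatorname{proj}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Optimal Hardy-Rellich inequalities on the sphere]
{Optimal constants in the Hardy-Rellich inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy-Rellich inequality, optimal constant, fractional Laplace-Beltrami operator, Gegenbauer polynomials}
\subjclass[2020]{26D10, 33C45, 33C55, 42C10}

\begin{abstract}
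For functions of zero mean on the unit sphere $\sph$, we study the inequality
$$
\int_{\sph}|f|^2d\sigma\le c_{d,\al}\min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)^{\al}
\left|(-\Delta_0)^{\frac\al2}f\right|^2d\sigma .
$$
The case $\al=1$ is due to Dai and Xu, who left the optimal constant open for $d\ge6$. We show that it is $8/(d-3)^2$ for $d=6,7$ and $1/(d-5)$ for all $d\ge7$. We also find, up to a bounded error, how many degrees of spherical harmonics must be removed to restore the constant $8/(d-3)^2$, and we give a sharp substitute for the inequality when $d=3$. For general $\al>0$, the inequality holds exactly when $\al<\frac{d+1}2$ and $\al\ne\frac{d-1}2$. Its optimal constant agrees with the Euclidean one for all these $\al$ if and only if $d\le6$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the optimal constant in the Hardy-Rellich inequality on the unit sphere $\sph$ of $\RR^d$ in every dimension, and to extend the inequality to every order. We begin with the Euclidean result against which the spherical constants will be measured.

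For $0<\al<\nu/2$ and $u\in C_c^\infty(\RR^\nu)$, the Hardy-Rellich inequality of order $\al$ reads
\begin{equation}\label{Euclid}
\int_{\RR^\nu}|u(y)|^2\|y\|^{-2\al}dy\le 4^{-\al}\max_{\ell=0,1}
\frac{\Gamma(\frac{\nu+2\ell-2\al}4)^2}{\Gamma(\frac{\nu+2\ell+2\al}4)^2}
\int_{\RR^\nu}\left|(-\Delta)^{\frac\al2}u(y)\right|^2dy .
\end{equation}
It remains true for $\nu/2<\al<\nu/2+1$ if $u(0)=0$, and the constant is optimal in both ranges \cite{He,Ya}.

Let $\Delta_0$ be the Laplace-Beltrami operator and $d\sigma$ the rotation-invariant probability measure on $\sph$, $d\ge2$. We denote by $c_{d,\al}\in(0,\infty]$ the smallest constant such that
\begin{equation}\label{HR}
\int_{\sph}|f(x)|^2d\sigma(x)\le c_{d,\al}\min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)^{\al}
\left|(-\Delta_0)^{\frac\al2}f(x)\right|^2d\sigma(x)
\end{equation}
for all $f$ of zero mean in $W_2^\al:=\{f\in L^2(\sph):(-\Delta_0)^{\al/2}f\in L^2(\sph)\}$. Dai and Xu \cite{DX} introduced this inequality for $\al=1$. They proved that $c_{d,1}$ is finite exactly when $d\neq3$, and that $c_{d,1}\ge8/(d-3)^2$ with equality for $d=2,4,5$. They asked whether equality persists for $d\ge6$. Our first main result, Theorem \ref{thm:main}, is that
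\begin{equation}\label{main}
c_{d,1}=\frac8{(d-3)^2}\quad\text{for } d=2,4,5,6,7,\qquad
c_{d,1}=\frac1{d-5}\quad\text{for } d\ge7 .
\end{equation}
Thus the answer is yes for $d=6,7$ and no for all larger $d$.

It is also shown in \cite{DX} that the constant $8/(d-3)^2$ is valid for functions orthogonal to the polynomials of degree at most $k$, once $k\ge3(d-2)^3/16$. We prove in Theorem \ref{thm:kd} that the least such $k$ is
\begin{equation}\label{kd}
k(d)=\frac{(d-3)(3d-5)}{8\sqrt3\,j_0}-\frac d2+O(1),\qquad d\to\infty,
\end{equation}
where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. For $d=3$, Theorem \ref{thm:d=3} shows that the inequality fails by exactly the square of a logarithm.

For general $\al$, since $1-\la x,e\ra=\|x-e\|^2/2$, the constant suggested by \eqref{Euclid} is
$$
c^*_{d,\al}:=2^{-\al}\max_{\ell=0,1}
\frac{\Gamma(\frac{d-1+2\ell-2\al}4)^2}{\Gamma(\frac{d-1+2\ell+2\al}4)^2}.
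$$
Our second main result, Theorems \ref{thm:range} and \ref{thm:sharp}, is that $c_{d,\al}$ is finite exactly when
\begin{equation}\label{range}
0<\al<\tfrac{d+1}2,\qquad \al\ne\tfrac{d-1}2,
\end{equation}
and that
$$
c_{d,\al}=c^*_{d,\al}\ \text{ for all $\al$ in \eqref{range}}\qquad\Longleftrightarrow\qquad d\le6 .
$$
In the Rellich case $\al=2$, the constant $c^*_{d,2}=64/((d-1)(d-5))^2$ is optimal precisely for $d=4,6,7,8$. For fixed $\al$ and $d\to\infty$ we have $c_{d,\al}\sim d^{-\al}$, whereas $c_{d,\al}^*\sim(8/d^2)^\al$. For $d\ge7$ and $\al\ne1$ we obtain the exact value of $c_{d,\al}$ only in some cases.

Let us relate these results to other work. After duality and stereographic projection, \eqref{HR} with $\al=1$ and $d\ge4$ turns out to be one of the Hardy-Poincar\'e inequalities of the theory of fast diffusion, whose sharp constants are known \cite{BBDGV,BDGV,DM}. This link, which we have not found in the literature, gives a second derivation of \eqref{main}; see Remark \ref{rem:BDGV}. It does not give \eqref{kd} or the results for $\al\neq1$. Hardy inequalities on the sphere with an additional term of order zero are proved in \cite{Ab,Xi,Yi}. A fractional inequality is proved in \cite{ACL} for an operator whose eigenvalues are quotients of gamma functions. In contrast, \eqref{HR} involves the powers of $-\Delta_0$ itself and has no additional term. For $d=2$, it is a Hardy inequality for powers of the discrete Laplacian, and our results in this case overlap with those on the integers \cite{CR,KN} and on the half-line \cite{DF,SW}, where ground states similar to ours are used.

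Restricted to zonal functions, \eqref{HR} with $\al=1$ is an inequality for the Gegenbauer weight with parameter $\lambda=(d-2)/2$. Its optimal constant was found in \cite{DX} for $0\le\lambda\le1$ and $\lambda=3/2$. We find it for every $\lambda>-1/2$.

Section 2 collects the facts on orthogonal expansions that we need. Section 3 treats the order one and Section 4 the general order. A technical lemma behind \eqref{kd} is proved in Section 5.

\section{Spherical harmonic expansions}

All functions are real valued. For real $\nu>0$ we put $\lambda=(\nu-1)/2$ and let $\mu_\nu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{\lambda-1/2}dt$. We write
$$
z:=\frac{1-t}2,\qquad E_n:=n(n+\nu-1).
$$
Let $R_n=R_n^\nu$ be the Gegenbauer polynomials, orthogonal for $\mu_\nu$ and normalized by $R_n(1)=1$; see \cite[\S4.7]{Sz}. They satisfy $R_n'(1)=E_n/\nu$ and $-D_\lambda R_n=E_nR_n$, where $D_\lambda=(1-t^2)\frac{d^2}{dt^2}-\nu t\frac d{dt}$. The expansion of a function $u$ is $\sum_n m_n\wh u(n)R_n$, where
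$$
\wh u(n):=\int uR_n\,d\mu_\nu,\qquad m_0=1,\qquad
m_n=\frac{(2n+\nu-1)\Gamma(n+\nu-1)}{n!\,\Gamma(\nu)}\sim\frac{2n^{\nu-1}}{\Gamma(\nu)}.
$$
The three-term relation is
\begin{equation}\label{3term}
(2n+\nu-1)\,tR_n=(n+\nu-1)R_{n+1}+nR_{n-1}.
\end{equation}
It shows that multiplication by $1-t$ acts on the coefficients of index $n\ge1$ by
$$
\CL a(n):=\frac{(n+\nu-1)(a_n-a_{n+1})+n(a_n-a_{n-1})}{2n+\nu-1}.
$$
For $\nu\ge1$ we shall use three more classical facts. First, $|R_n|\le1$ on $[-1,1]$. Second, $R_nR_k$ is a convex combination of the $R_j$ \cite[\S6.8]{AAR}. Third, the Abel means $\sum_n r^nm_n\wh u(n)R_n$ of $u\in L^p(\mu_\nu)$, $1\le p<\infty$, converge to $u$ in norm as $r\to1-$, and uniformly if $u$ is continuous.

Our test sequences are built from
$$
\phi_s(n):=\frac{\Gamma(n+s)}{\Gamma(n+\nu-s)}\sim n^{2s-\nu},
$$
which satisfy
\begin{equation}\label{shift}
\phi_{s+1}(n)=(n+s)(n+\nu-1-s)\phi_s(n)=\bigl(E_n+s(\nu-1-s)\bigr)\phi_s(n).
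\end{equation}

\begin{lem}\label{lem:phi}
For $s<\nu/2$, the coefficients of $z^{-s}$ are
\begin{equation}\label{ps}
p_s(n)=\frac{\Gamma(\nu)\,\Gamma(\frac\nu2-s)}{\Gamma(\frac\nu2)\,\Gamma(s)}\,\phi_s(n),
\end{equation}
where $\Gamma(n+s)/\Gamma(s)$ is read as $(s)_n$. Moreover, let
$$
\gamma(s):=s(\nu-2-2s),\qquad \rho(s):=s(s-1)(\nu-1-s)(\nu-2s).
$$
Then, for $n\ge1$,
\begin{align}
\CL\phi_{s+1}&=\gamma(s)\phi_s, && s>-1,\label{L1}\\
\CL(E\phi_s)&=\gamma(s)\phi_s-\rho(s)\phi_{s-1}, && s>0.\label{L2}
\end{align}
\end{lem}

\begin{proof}
The Rodrigues formula and $n$ integrations by parts reduce \eqref{ps} to a beta integral. Next,
\begin{align*}
\phi_{s+1}(n)-\phi_{s+1}(n+1)&=(\nu-2-2s)(n+s)\phi_s(n),\\
\phi_{s+1}(n)-\phi_{s+1}(n-1)&=-(\nu-2-2s)(n+\nu-1-s)\phi_s(n),
\end{align*}
and $(n+\nu-1)(n+s)-n(n+\nu-1-s)=s(2n+\nu-1)$. This gives \eqref{L1}. Applying it to both terms of $E\phi_s=\phi_{s+1}-s(\nu-1-s)\phi_s$ gives \eqref{L2}.
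\end{proof}

On the sphere we always take $\nu=d-1$. By rotation invariance we fix $e=(1,0,\ldots,0)$ in \eqref{HR}, and we write $x=(t,x')$ with $x'\in\RR^{d-1}$. Let $\proj_n$ be the orthogonal projection onto the space $\CH_n^d$ of spherical harmonics of degree $n$, on which $-\Delta_0=E_n$.

Let $Y(x')$ be a homogeneous harmonic polynomial of degree $\ell$ with $\int Y^2d\sigma=1$. We say that a function $v(t)Y(x')$ lies in the \emph{sector} $\ell$. We have $\int v(t)Y^2d\sigma=\int v\,d\mu_{\nu+2\ell}$. When $Y$ runs through an orthonormal basis in each degree $\ell\le n$, the functions
\begin{equation}\label{basis}
R_{n-\ell}^{\nu+2\ell}(t)\,Y(x')
\end{equation}
form an orthogonal basis of $\CH_n^d$ \cite[Proposition 2.1]{DX}. For $d=2$ only $\ell=0,1$ occur, and \eqref{basis} consists of the cosines and the sines.

For a finitely supported sequence with $a_0=0$, we define
$$
J(a):=\sum_{n\ge1}m_na_n\,\CL a(n)=\int(1-t)\Bigl|\sum_n m_na_nR_n\Bigr|^2d\mu_\nu .
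$$
The following reduction is implicit in the proof of \cite[Theorem 3.8]{DX}.

\begin{lem}\label{lem:zonal}
Let $g$ be a spherical polynomial of zero mean and $a_n=m_n^{-1/2}\|\proj_ng\|_2$. Then $\int(1-t)g^2d\sigma\ge J(a)$.
\end{lem}

\begin{proof}
Normalize the basis \eqref{basis}. By \eqref{3term}, multiplication by $t$ couples only basis elements with the same $Y$ and consecutive degrees $n,n+1$. The square of the coupling coefficient is
$$
\frac{(n+1)(n+\nu-1)-\ell(\ell+\nu-2)}{(2n+\nu-1)(2n+\nu+1)},
$$
which is largest for $\ell=0$. By the Cauchy-Schwarz inequality, replacing $g$ by $\sum_nm_na_nR_n$ does not decrease $\int tg^2d\sigma$, and it preserves $\|g\|_2$.
\end{proof}

\section{The Hardy-Rellich inequality of order one}

In this section $\be:=(\nu-2)/4$, so that $\gamma(s)=2\be^2-2(\be-s)^2$. For $k\ge0$, let $\kappa_k$ be the largest constant such that
\begin{equation}\label{Gegen}
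\kappa_k\int|f|^2d\mu_\nu\le\int(1-t)\left|(-D_\lambda)^{\frac12}f\right|^2d\mu_\nu
\end{equation}
whenever $(-D_\lambda)^{1/2}f\in L^2(\mu_\nu)$ and $\wh f(n)=0$ for $n\le k$. By density it is enough to consider polynomials. With $a_n=\sqrt{E_n}\,\wh f(n)$, the inequality becomes
$$
\kappa_k\sum_{n>k}m_na_n^2/E_n\le J(a)
$$
for finitely supported sequences that vanish for $n\le k$.

Put $b_n=(\nu)_n/n!$. Then $m_n\CL a(n)=b_n(a_n-a_{n+1})+b_{n-1}(a_n-a_{n-1})$. For any sequence $h$ and any finitely supported $\eta$ with $\eta_0=0$, summation by parts gives
\begin{equation}\label{GS}
J(\eta h)=\sum_{n\ge1}m_n\eta_n^2h_n\,\CL h(n)+\sum_{n\ge0}b_nh_nh_{n+1}(\eta_{n+1}-\eta_n)^2 .
\end{equation}
This is the usual ground state representation of a Jacobi matrix; see, for example, \cite{FSW}.

\begin{lem}\label{lem:GS}
Let $k\ge0$, $\kappa\in\RR$, and let $h_n>0$ for $n>k$.
\begin{enumerate}[\rm(i)]
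\item If $h_k\ge0$ and $E_n\CL h(n)\ge\kappa h_n$ for $n>k$, then $\kappa_k\ge\kappa$.
\item If $h_k\le0$, $E_n\CL h(n)\le\kappa h_n$ for $n>k$, and $\sum_{n>k}m_nh_n^2/E_n<\infty$, then $\kappa_k\le\kappa$.
\end{enumerate}
Furthermore, $\kappa_k\le2\be^2$ for every $k$.
\end{lem}

\begin{proof}
For (i), write $a=\eta h$ with $\eta_n=0$ for $n\le k$ and drop the last sum in \eqref{GS}.

For (ii), let $\eta_n$ equal $1$ for $k<n\le T$, decrease linearly to $0$ on $[T,2T]$, and vanish elsewhere. In the last sum of \eqref{GS} the term $n=k$ is nonpositive. Since $b_n\asymp m_n$, the other terms add up to $O(\sum_{n\ge T}m_nh_n^2/E_n)$, which tends to $0$ as $T\to\infty$.

The last assertion is \cite[Theorem 3.6]{DX}; here is a short proof. For $h=\phi_{\be+1}$ we have $E_n\CL h(n)/h_n\to2\be^2$ by \eqref{L1}, while $m_nh_n^2/E_n\asymp1/n$ and $b_nh_nh_{n+1}\asymp n$. Take $\eta_n=\chi(T^{-1}\log n)$ with $0\ne\chi\in C_c^\infty(1,2)$. Then $\sum m_n\eta_n^2h_n^2/E_n\asymp T$, and the last sum in \eqref{GS} is $O(1/T)$. Let $T\to\infty$.
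\end{proof}

\begin{thm}\label{thm:Gegen}
For functions of zero mean, the optimal constant in \eqref{Gegen} is
$$
\kappa_0=\begin{cases}
-2\lambda(2\lambda+1), & -\frac12<\lambda\le-\frac16,\\[2pt]
(2\lambda-1)^2/8, & -\frac16\le\lambda\le\frac52,\\[2pt]
2\lambda-3, & \lambda\ge\frac52 .
\end{cases}
$$
\end{thm}

\begin{proof}
The three ranges are $\nu\le\frac23$, $\frac23\le\nu\le6$ and $\nu\ge6$. The three values are $\gamma(\nu-1)$, $\gamma(\be)=2\be^2$ and $\gamma(1)$.

Let $\nu>2$. Take $s=\min\{1,\be\}$ and $h=E\phi_s$. Then $h_0=0$, $h_n>0$ for $n\ge1$, and $\rho(s)\le0$. By \eqref{L2}, $E\,\CL h\ge\gamma(s)h$, so that $\kappa_0\ge\gamma(s)$. For $\nu\le6$ this matches the upper bound $2\be^2$. For $\nu>6$ we have $s=1$ and $\rho(s)=0$, so $E\,\CL h=\gamma(1)h$. Moreover, $m_nh_n^2/E_n\asymp n^{5-\nu}$ is summable, and Lemma \ref{lem:GS}(ii) gives $\kappa_0\le\gamma(1)$.

Let $\nu\le2$. Take $s=\min\{\nu-1,\be\}\in(-1,0]$ and $h=\phi_{s+1}$. Then $h_0\ge0$, and $0<h_n\le E_n\phi_s(n)$ for $n\ge1$ by \eqref{shift}. Since $\gamma(s)\ge0$, \eqref{L1} gives $E\,\CL h\ge\gamma(s)h$, so that $\kappa_0\ge\gamma(s)$. For $\nu\ge\frac23$ this again matches $2\be^2$. For $\nu<\frac23$ we have $s=\nu-1$, so $h_0=0$ and $E\,\CL h=\gamma(s)h$. Now $m_nh_n^2/E_n\asymp n^{3\nu-3}$ is summable, and Lemma \ref{lem:GS}(ii) applies.
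\end{proof}

Let $L_k^2(\sph)$ consist of the $f\in L^2(\sph)$ with $\proj_nf=0$ for $n\le k$. By Lemma \ref{lem:zonal} with $g=(-\Delta_0)^{1/2}f$, the inequality \eqref{HR} of order one holds on $L_k^2(\sph)\cap W_2^1$ with the constant $1/\kappa_k$. Zonal functions show that this constant is optimal. For $k=0$ we obtain the following theorem.

\begin{thm}\label{thm:main}
Let $d\ge2$, $d\ne3$, and let $f\in W_2^1$ have zero mean. Then
$$
\int_{\sph}|f|^2d\sigma\le c_{d,1}\min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)\left|(-\Delta_0)^{\frac12}f\right|^2d\sigma,
$$
with the optimal constant $c_{d,1}=8/(d-3)^2$ for $d\le7$ and $c_{d,1}=1/(d-5)$ for $d\ge7$.
\end{thm}

For $d\ge8$, the extremal sequence $E\phi_1$ corresponds by \eqref{ps} to the function $f=(-\Delta_0)^{1/2}(1-\la x,e\ra)^{-1}$. It lies in $L^2(\sph)$, and it lies in $W_2^1$ exactly when $d\ge10$.

For $d=3$ we have $\kappa_0=0$. To obtain a substitute, we take the square root of a harmonic sequence as the ground state, following \cite{KPP}.

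\begin{thm}\label{thm:d=3}
Let $H_n=1+\frac12+\cdots+\frac1n$. If $f\in W_2^1(\mathbb S^2)$, then
$$
\sum_{n=1}^\infty\frac{\|\proj_nf\|_2^2}{H_n^2}\le8\min_{e\in\mathbb S^2}\int_{\mathbb S^2}(1-\la x,e\ra)\left|(-\Delta_0)^{\frac12}f\right|^2d\sigma .
$$
The constant $8$ is optimal, even on $L_k^2(\mathbb S^2)\cap W_2^1$ for any $k$.
\end{thm}

\begin{proof}
Here $\nu=2$, $m_n=2n+1$ and $b_n=n+1$. Let $h_n=\sqrt{H_n}$ and $h_0=0$. Since $\sqrt{1+y}\le1+\frac y2-\frac{y^2}8+\frac{y^3}{16}$ for $y\ge-1$,
\begin{align*}
m_n\frac{\CL h(n)}{h_n}
&=(n+1)\Bigl(1-\sqrt{1+\tfrac1{(n+1)H_n}}\Bigr)+n\Bigl(1-\sqrt{1-\tfrac1{nH_n}}\Bigr)\\
&\ge\frac1{8H_n^2}\Bigl(\frac1n+\frac1{n+1}\Bigr)=\frac{m_n}{8E_nH_n^2}.
\end{align*}
The inequality now follows from \eqref{GS} and Lemma \ref{lem:zonal}. The ratio of the two sides of the last estimate tends to $1$ as $n\to\infty$. For $\eta_n=\chi(T^{-1}\log H_n)$, with $\chi$ as before, the first sum in \eqref{GS} is of order $T$ and the second is $O(1/T)$. Letting $T\to\infty$ proves the optimality.
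\end{proof}

We turn to the least integer $k=k(d)$ for which $\kappa_k=2\be^2$. The proof of the next lemma is postponed to the appendix.

\begin{lem}\label{lem:key}
Let $N_\nu=\frac{2\sqrt3}{j_0}\be(\be+\frac13)-\lambda$. There is an absolute constant $A$ such that, for all large $\nu$, there are sequences $h^+,h^-$ and a number $\kappa<2\be^2$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $E_n\CL h^+(n)\ge2\be^2h_n^+$ and $E_n\CL h^-(n)\le\kappa h_n^-$ for $n\ge1$;
\item $\sum_{n\ge1}m_n(h_n^-)^2/E_n<\infty$;
\item $h_n^\pm>0$ for $n\ge N_\nu+A$, and $h_n^\pm<0$ for $n=\lfloor N_\nu-A\rfloor$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:kd}
For $d\ge4$, let $k(d)$ be the least $k$ such that the inequality \eqref{HR} of order one holds on $L_k^2(\sph)\cap W_2^1$ with the constant $8/(d-3)^2$. Then $k(d)=0$ if and only if $d\le7$, and $k(d)$ satisfies \eqref{kd}.
\end{thm}

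\begin{proof}
The first statement follows from Theorem \ref{thm:main}. Let $d$ be large. Lemma \ref{lem:GS}(i), applied to $h^+$, gives $k(d)\le\lceil N_\nu+A\rceil$. Let $k$ be the largest index with $h_k^-\le0$. Lemma \ref{lem:GS}(ii) gives $\kappa_k<2\be^2$. Since $\kappa_k$ is nondecreasing in $k$, it follows that $k(d)>k\ge\lfloor N_\nu-A\rfloor$. Substituting $\be=(d-3)/4$ and $\lambda=(d-2)/2$ gives \eqref{kd}.
\end{proof}

\section{The Hardy-Rellich inequality of arbitrary order}

Let $\al>0$ and $\nu=d-1$. From now on
$$
\be:=\frac{\nu-2\al}4,\qquad G(y):=\frac{\Gamma(y+\al)}{\Gamma(y)},\qquad \Lambda_\ell^*:=G\bigl(\be+\tfrac\ell2\bigr)^2 .
$$
The range \eqref{range} is $\be>-\frac12$, $\be\ne0$. For a positive sequence $W$, consider the inequality
\begin{equation}\label{P}
\sum_{n\ge1}W(n)\|\proj_ng\|_2^2\le\int z^\al g^2d\sigma,\qquad g\in L_0^2(\sph).
\end{equation}
Let $K\ge0$ be the largest constant for which \eqref{P} holds with $W(n)=KE_n^{-\al}$. Setting $g=(-\Delta_0)^{\al/2}f$, we see that
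$$
c_{d,\al}=\frac1{2^\al K},\qquad c_{d,\al}^*=\frac1{2^\al K^*},\quad\text{where } K^*:=\min\{\Lambda_0^*,\Lambda_1^*\}.
$$
If $\be>0$, then $K^*=\Lambda_0^*$, because $G$ is increasing on $(0,\infty)$.

Multiplication by $z^\al$ is no longer a three-term operator, and we work instead with the dual inequality
\begin{equation}\label{D}
V(u):=\inf_{c\in\RR}\int z^{-\al}|u-c|^2d\sigma\le\sum_{n\ge1}\frac{\|\proj_nu\|_2^2}{W(n)} .
\end{equation}

\begin{lem}\label{lem:dual}
If \eqref{D} holds for the polynomials in every sector, then \eqref{P} holds. If \eqref{P} holds, then \eqref{D} holds for all $u\in L^2(\sph)$.
\end{lem}

\begin{proof}
A spherical polynomial is a finite sum $\sum_Yv_Y(t)Y(x')$ whose terms are orthogonal on each parallel $t=\text{const}$. Both sides of \eqref{D} are additive over this sum, so \eqref{D} holds for all polynomials. Take $u=\sum_{n=1}^TW(n)\proj_ng$ and $S=\sum_{n=1}^TW(n)\|\proj_ng\|_2^2$. Then $V(u)\le S$, and $S=\int g(u-c)\,d\sigma$ for every $c$. Hence $S^2\le V(u)\int z^\al g^2d\sigma$, and \eqref{P} follows as $T\to\infty$.

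Conversely, assume \eqref{P} and let the right-hand side $B$ of \eqref{D} be finite. Then $|\int gu\,d\sigma|^2\le B\int z^\al g^2d\sigma$ on $L_0^2(\sph)$. By the Riesz representation theorem there is a function $v$ with $\int z^{-\al}v^2d\sigma\le B$ and $\int g(u-v)\,d\sigma=0$ for all $g\in L_0^2(\sph)$. Since $z\le1$, we have $v\in L^2(\sph)$. Thus $u-v$ is constant, and $V(u)\le B$.
\end{proof}

\begin{rem}\label{rem:BDGV}
Stereographic projection from $e$ gives $z=(1+\|y\|^2)^{-1}$, $y\in\RR^\nu$. For $\al=1$ and $W=K/E$, it turns \eqref{D} into
$$
4K\inf_c\int_{\RR^\nu}\frac{|u-c|^2\,dy}{(1+\|y\|^2)^{\nu-1}}\le\int_{\RR^\nu}\frac{\|\nabla u\|^2\,dy}{(1+\|y\|^2)^{\nu-2}} .
$$
By \cite[Theorem 2]{BDGV}, the best value of $4K$ is $(\nu-2)^2/4$ for $3\le\nu\le6$ and $2\nu-8$ for $\nu\ge6$. This agrees with Theorem \ref{thm:main}.
\end{rem}

We call $W$ \emph{admissible in the sector $\ell$} if \eqref{D} holds for the polynomials of that sector. Only the values $W(n)$ with $n\ge\ell$ matter here. Such sequences are produced by the Schur test. The main point is that the relevant matrix remains nonnegative after the mean is subtracted.

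\begin{lem}\label{lem:Schur}
Let $h$ be a finite linear combination of powers $z^{-s}$, and take all coefficients with respect to $\mu_{\nu+2\ell}$.
\begin{enumerate}[\rm(i)]
\item Let $\ell\ge1$ and $2\be+\ell>0$, and let all exponents satisfy $s<2\be+\ell$. If $\wh h(k)>0$ for $k\ge0$, then $W(n)=\wh h(n-\ell)/\wh{z^{-\al}h}(n-\ell)$ is admissible in the sector $\ell$.
\item Let $\ell=0$ and $\be>0$, and let all exponents satisfy $s<2\be$. If $\wh h(k)>0$ for $k\ge1$ and $\int z^{-\al}h\,d\mu_\nu=0$, the same conclusion holds.
\item Let $\ell=0$, $-\frac12<\be<0$ and $h=-z^{-\be}$. Then the sequence $W(n)=\wh h(n)/\int z^{-\al}h\,(R_n-1)\,d\mu_\nu$ is admissible in the sector $0$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\mu$, $R_k$ and $m_k$ refer to the parameter $\nu+2\ell$. Indices start at $0$ in (i) and at $1$ in (ii) and (iii). In (iii), $\wh h(k)>0$ by \eqref{ps}. Put $r_k=0$ in (i) and $r_k=1$ in (iii). In (ii), let $r_k$ be the mean of $R_k$ with respect to $z^{-\al}d\mu$, which is $(\al)_k/(\nu-\al)_k$ by \eqref{ps}. The integrals
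$$
A_{jk}:=\int z^{-\al}(R_j-r_j)(R_k-r_k)\,d\mu
$$
are finite, and we claim that $A_{jk}\ge0$. In (iii) this follows from $R_k\le1$. In the other cases write $R_jR_k=\sum_ig_iR_i$ with $g_i\ge0$ and $\sum_ig_i=1$. In (i) the claim follows because $z^{-\al}$ has positive coefficients.

In (ii) we must show that $\sum_ig_ir_i\ge r_jr_k$. Let $F$ be the piecewise linear function on $[0,\infty)$ with nodes $F(E_i)=\log r_i$, $i\ge0$. Its slopes
$$
\frac1{2i+\nu}\log\frac{i+\al}{i+\nu-\al}
$$
are negative and increasing, since $\al<\nu/2$. Hence $F$ is convex with $F(0)=0$, and therefore superadditive. Differentiating $R_jR_k=\sum_ig_iR_i$ at $t=1$ gives $\sum_ig_iE_i=E_j+E_k$. By Jensen's inequality,
$$
\sum_ig_ir_i\ge e^{F(E_j+E_k)}\ge e^{F(E_j)+F(E_k)}=r_jr_k ,
$$
which proves the claim.

For a polynomial $u=v(t)Y(x')$, the nonnegativity and symmetry of $A_{jk}$ give
$$
V(u)\le\sum_{j,k}A_{jk}m_jm_k\wh v(j)\wh v(k)\le\sum_j\frac{m_j\wh v(j)^2}{\wh h(j)}\sum_kA_{jk}m_k\wh h(k).
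$$
Since $m_j\wh v(j)^2=\|\proj_{j+\ell}u\|_2^2$, it remains to show that the inner sum, which is positive, equals $\int z^{-\al}(R_j-r_j)h\,d\mu$. By monotone convergence it is the limit, as $r\to1-$, of $\int z^{-\al}(R_j-r_j)(h_r-c_r)\,d\mu$, where $h_r$ is the Abel mean of $h$ and $c_r$ is a constant.

In (i) $c_r=0$, and in (ii) $c_r$ contributes nothing. In both cases the assumptions give $h\in L^p(\mu)$ and $z^{-\al}\in L^{p/(p-1)}(\mu)$ for some $1<p<\infty$, so we may pass to the limit. In (iii) we have $c_r=h_r(1)\to0$, $h_r\to h$ uniformly, and $z^{-\al}(R_j-1)\in L^1(\mu)$.
\end{proof}

To state the resulting weights, we define
\begin{gather*}
Q_s(n):=\frac{\phi_{s+\al}(n)}{\phi_s(n)}=G(n+s)\,G(n+\nu-s-\al),\\
\Lambda_\ell(s):=G(s+\ell)\,G(2\be-s),\qquad \delta(s):=\frac{(1-s)\al\nu}{2(2\be-s)} .
\end{gather*}
Note that $Q_s(n)\sim E_n^\al$ as $n\to\infty$ and that $\Lambda_\ell(\be-\frac\ell2)=\Lambda_\ell^*$.

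\begin{prop}\label{prop:weights}
The following sequences are admissible.
\begin{enumerate}[\rm(a)]
\item If $\ell\ge1$ and $-\ell<s<2\be$, the sequence $\Lambda_\ell(s)/Q_s(n)$, in every sector $\ell'\ge\ell$.
\item If $0<s<2\be$ and $\delta(s)>-\nu$, the sequence
$$
W_s(n):=\frac{\Lambda_0(s)}{Q_{s-1}(n)}\Bigl(1+\frac{\delta(s)}{E_n}\Bigr),
$$
in every sector.
\item If $-\frac12<\be<0$, the sequence $\Lambda_0^*(1+\lambda/n)/Q_\be(n)$, in the sector $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma \ref{lem:Schur}(i) in the sector $\ell'$ to $h=z^{-s-\ell'}$. By \eqref{ps} the weight is $\Lambda_{\ell'}(s)/Q_s(n)$, and $\Lambda_{\ell'}(s)\ge\Lambda_\ell(s)$.

For (b) we introduce, for $-\al<s<2\be$,
$$
u_s:=\frac{\Gamma(\frac\nu2)\Gamma(s+\al)}{\Gamma(\nu)\Gamma(2\be-s)}\Bigl(z^{-s}-\frac{\nu-s-\al}{2\be-s}\,z^{1-s}\Bigr).
$$
By \eqref{ps},
\begin{equation}\label{ratio}
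p_{s-1}(n)=\frac{(s-1)(\frac\nu2-s)}{(n+s-1)(n+\nu-s)}\,p_s(n).
\end{equation}
Using this with $s$ and with $s+\al$, together with \eqref{shift} and the identity $(\nu-s)(2\be-s)-(\nu-s-\al)(\frac\nu2-s)=-\frac{\al\nu}2$, we obtain $\int z^{-\al}u_s\,d\mu_\nu=0$ and
\begin{equation}\label{us}
\wh{z^{-\al}u_s}=E\,\phi_{s+\al-1},\qquad \wh{u_s}=\Lambda_0(s)\bigl(E+\delta(s)\bigr)\phi_{s-1},\qquad n\ge1 .
\end{equation}
Since $E_n\ge\nu$, Lemma \ref{lem:Schur}(ii) shows that $W_s$ is admissible in the sector $0$. The other sectors are covered by (a) with $\ell=1$ and $s-1$ in place of $s$, because
$$
\Lambda_1(s-1)=\Lambda_0(s)\Bigl(1+\frac\al{2\be-s}\Bigr)\ge\Lambda_0(s)\Bigl(1+\frac{\delta(s)}{E_n}\Bigr).
$$

For (c), the identity $\int z^{-s}(1-R_n)\,d\mu_\nu=p_s(0)-p_s(n)$ extends to $\frac\nu2<s<\frac\nu2+1$ by analytic continuation of \eqref{ps}. We use it with $s=\al+\be=\frac\nu2-\be$. The weight in Lemma \ref{lem:Schur}(iii) then equals $\Lambda_0^*/((1-y_n)Q_\be(n))$, where
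\[
y_n=\frac{(\frac\nu2+\be)_n}{(\frac\nu2-\be)_n}\ge\frac{(\lambda)_n}{(\lambda+1)_n}=\frac\lambda{n+\lambda}. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:range}
Let $d\ge2$ and $\al>0$. The inequality \eqref{HR} holds with a finite constant if and only if $\al$ satisfies \eqref{range}. In that case $c_{d,\al}\ge c_{d,\al}^*$.
\end{thm}

\begin{proof}
For each weight $W$ in Proposition \ref{prop:weights}, the sequence $E_n^\al W(n)$ is positive and has a positive limit. If $\be>0$, use (b) with $0<s<\min\{1,2\be\}$. If $-\frac12<\be<0$, use (c), and (a) with $\ell=1$ and $s=\be-\frac12$. In both cases Lemma \ref{lem:dual} gives $K>0$.

If $\be\le-\frac12$, then $V(x_2)=\infty$, so $K=0$ by Lemma \ref{lem:dual}.

Now let $\be>-\frac12$, $\ell\in\{0,1\}$ and $N=\nu+2\ell$. We test \eqref{D} with $u=z^{-s}Y$ in the sector $\ell$, where $s=\be+\frac\ell2-\va$ and $\va\to0+$. Then
$$
V(u)=\int z^{-\al-2s}d\mu_N+O(1)\sim\frac{\Gamma(N)}{\Gamma(N/2)^2}\,\frac1{2\va}.
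$$
Indeed, the best choice in $V(u)$ is $c=0$ unless $\ell=0$ and $\be>0$, and in that case the correction $(\int z^{-\al-s}d\mu_\nu)^2/\int z^{-\al}d\mu_\nu$ stays bounded. On the other hand, by \eqref{ps},
$$
\sum_nE_n^\al\|\proj_nu\|_2^2=\frac{2\Gamma(N)}{\Gamma(N/2)^2}\,\frac{\Gamma(N/2-s)^2}{\Gamma(s)^2}\sum_{n\ge1}n^{-1-4\va}+O(1).
$$
The ratio of this sum to $V(u)$ tends to $\Lambda_\ell^*$. Hence $K\le K^*$. In particular, $K=0$ when $\be=0$.
\end{proof}

To compare $Q_s$ with $E^\al$, let $\psi=\Gamma'/\Gamma$ and
$$
\Psi_n(r):=\frac{\partial}{\partial r}\log\phi_r(n)=\psi(n+r)+\psi(n+\nu-r),\qquad -n<r<n+\nu .
$$
This function is concave, and it is increasing for $r\le\nu/2$. Let $\log M_n(c,\al)$ be its mean over an interval $[c-\frac\al2,c+\frac\al2]$ in its domain. Then
$$
Q_s(n)=M_n\bigl(s+\tfrac\al2,\al\bigr)^\al,\qquad M_n(c,1)=E_n+\bigl(c-\tfrac12\bigr)\bigl(\nu-\tfrac12-c\bigr).
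$$
We shall use the standard bounds, valid for $y>0$,
\begin{equation}\label{psi}
\psi(y)<\log y-\frac1{2y},\qquad \log y<\psi\bigl(y+\tfrac12\bigr)<\log y+\frac1{24y^2}.
\end{equation}

\begin{lem}\label{lem:M}
For $n\ge1$, $M_n(c,\al)$ is decreasing in $\al$. Moreover:
\begin{enumerate}[\rm(i)]
\item $M_n(c,\al)\le E_n$ if $c\le0$, or if $c\le\frac12$ and $\al\ge1$;
\item $M_n(\frac14,\al)\le E_n\exp(-\frac{31}{48E_n})$ if $\nu=5$.
\end{enumerate}
\end{lem}

\begin{proof}
Concavity gives the monotonicity and the bound $\log M_n(c,\al)\le\Psi_n(c)$. By \eqref{psi} and $\psi(y+1)=\psi(y)+1/y$,
$$
\Psi_n(0)<\log E_n-\frac1{2n}+\frac1{2(n+\nu-1)}\le\log E_n .
$$
This proves (i) for $c\le0$. The other case follows from $M_n(c,\al)\le M_n(c,1)$. For $\nu=5$ we have $E_n\le9(n-\frac14)^2$ and $E_n\le(n+\frac{17}4)^2$, so \eqref{psi} gives
\[
\Psi_n(\tfrac14)<\log\bigl(E_n-\tfrac{17}{16}\bigr)+\frac{10}{24E_n}\le\log E_n-\frac{31}{48E_n}. \qedhere
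\]
\end{proof}

\begin{thm}\label{thm:sharp}
The optimal constant in \eqref{HR} has the following properties.
\begin{enumerate}[\rm(i)]
\item If $2\le d\le6$, then $c_{d,\al}=c^*_{d,\al}$ for every $\al$ in the range \eqref{range}. The same holds for $d=7$ and $1\le\al<3$.
\item If $d=7$ and $0<\al<1$, or if $d\ge8$ and $0<\al\le\frac{d-5}2$, then $c_{d,\al}>c^*_{d,\al}$.
\item For fixed $\al>0$, $c_{d,\al}=d^{-\al}(1+O(d^{-1}))$ as $d\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) it suffices to find, in each sector, an admissible weight that is at least $K^*E_n^{-\al}$.

\emph{Proof of} (i) \emph{for $\be>0$.} By Proposition \ref{prop:weights}(b) with $s=\be$, it is enough to prove
\begin{equation}\label{goal}
Q_{\be-1}(n)=M_n\bigl(\tfrac\nu4-1,\al\bigr)^\al\le E_n^\al\Bigl(1+\frac{\delta(\be)}{E_n}\Bigr),\qquad n\ge1 .
\end{equation}
The case $n=1$ of \eqref{goal} includes the condition $\delta(\be)>-\nu$. If $\nu\le4$, or if $\nu=6$ and $\al\ge1$, then $\be\le1$ and $\delta(\be)\ge0$, so \eqref{goal} follows from Lemma \ref{lem:M}(i). If $\nu=5$, then $\be<\frac54$, so $\delta(\be)\ge-\al/2$. Also $y:=\al/(2E_n)\le\frac14$. Now \eqref{goal} follows from Lemma \ref{lem:M}(ii), since $e^{-31y/24}\le1-y$ on $[0,\frac14]$.

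\emph{Proof of} (i) \emph{for $\be<0$.} Here $\nu\le5$ and $\frac\nu2<\al<\frac72$. In the sector $0$ we use Proposition \ref{prop:weights}(c), and we need $Q_\be(n)\le E_n^\al(1+\lambda/n)$. We have $Q_\be(n)\le M_n(\frac\nu4,\frac\nu2)^\al$, and the arithmetic-geometric mean inequality gives
$$
M_n\bigl(\tfrac\nu4,\tfrac\nu2\bigr)=\bigl((n)_\nu\bigr)^{\frac2\nu}=\prod_{j=0}^{\nu-1}\bigl(E_n+j(\nu-1-j)\bigr)^{\frac1\nu}\le E_n+\frac{(\nu-1)(\nu-2)}6 .
$$
For $n\ge\nu-3$ this is at most $E_n(1+y/6)$ with $y=\lambda/n\le2$, and $(1+y/6)^{7/2}\le1+y$ on $[0,2]$. The only case left is $\nu=5$, $n=1$, where $(120^{2/5}/5)^{7/2}=2.91\ldots<3$, as required.

In the sectors $\ell\ge2$ we use the weight $\Lambda_2^*/Q_{\be-1}$ from Proposition \ref{prop:weights}(a). Here $Q_{\be-1}\le E^\al$ by Lemma \ref{lem:M}(i), and $\Lambda_2^*=\Lambda_0^*(\frac\nu2-\be)^2/\be^2\ge\Lambda_0^*$.

In the sector $1$ the weight $\Lambda_1^*/Q$ is admissible, where
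$$
Q(n):=Q_{\be-\frac12}(n)=M_n\bigl(\tfrac{\nu-2}4,\al\bigr)^\al .
$$
For $\nu\le4$ we have $Q\le E^\al$ by Lemma \ref{lem:M}(i). For $\nu=5$ we distinguish two cases.

Let $\frac52<\al\le3$, so that $-\frac14\le\be<0$. Then $Q\le(E+\frac{15}{16})^\al\le(\frac{19}{16})^3E^\al<2E^\al$. Also $|\Gamma(\be)|\ge4\ge\Gamma(\be+\frac12)$. With $y=\al+\be>\frac52$, the log-convexity of $\Gamma$ gives
$$
\frac{\Lambda_1^*}{\Lambda_0^*}\ge\frac{\Gamma(y+\frac12)^2}{\Gamma(y)^2}\ge y-\frac12>2 .
$$
Hence $\Lambda_1^*/Q\ge\Lambda_0^*E^{-\al}$.

Let $3<\al<\frac72$, so that $\tau:=\be+\frac12\in(0,\frac14)$. We apply Lemma \ref{lem:Schur}(i) with $\ell=1$ to $h=z^{-\tau}(1-\frac23z)$. By \eqref{ratio} for the parameter $7$, the coefficient of $h$ of index $n-1$ is that of $z^{-\tau}$ multiplied by
$$
\theta_n=1+\frac23\,\frac{(1-\tau)(\frac72-\tau)}{(n+\tau-2)(n+6-\tau)} .
$$
Thus $\theta_1\ge\frac23$, and $\theta_n\ge1+\frac{13}{8E_n}$ for $n\ge2$. The coefficients of $z^{-\al}h$ do not exceed those of $z^{-\al-\tau}$, because $z^{1-\al-\tau}$ has positive coefficients. Hence $\theta_n\Lambda_1^*/Q(n)$ is admissible, and it suffices to check that $Q(n)\le\theta_nE_n^\al$. By \eqref{shift},
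$$
Q(n)^{3/\al}\le M_n\bigl(\tfrac34,3\bigr)^3=\bigl(E_n-\tfrac{57}{16}\bigr)\bigl(E_n+\tfrac{15}{16}\bigr)\bigl(E_n+\tfrac{55}{16}\bigr).
$$
For $n=1$ the product is less than $73<\frac23E_1^3$, so $Q(1)\le\frac23E_1^\al$. For $n\ge2$ it is at most $E_n^2(E_n+\frac{15}{16})$, so $Q(n)/E_n^\al\le(1+\frac{15}{16E_n})^{7/6}\le1+\frac{13}{8E_n}$. This completes the proof of (i).

\emph{Proof of} (ii). The case $\al=1$ is contained in Theorem \ref{thm:main}. In the other cases we shall find $s\in(0,\be)$ with $\delta(s)>-\nu$ and
\begin{equation}\label{reverse}
Q_{s-1}(n)\ge E_n^\al\Bigl(1+\frac{\delta(s)}{E_n}\Bigr),\qquad n\ge1,
\end{equation}
that is, $E^\al W_s\le\Lambda_0(s)$. Suppose this is done. Since $s<\be$, the quantity $V(u_s)=\int z^{-\al}u_s^2\,d\mu_\nu$ is finite and positive, and $u_s$ and $z^{-\al}u_s$ belong to a pair of dual $L^p$ spaces. Abel summation and \eqref{us} give $V(u_s)=\sum_{n\ge1}m_n\wh{u_s}(n)^2/W_s(n)$. By Lemma \ref{lem:dual},
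$$
K\,V(u_s)\le\sum_{n\ge1}m_nE_n^\al\wh{u_s}(n)^2\le\Lambda_0(s)V(u_s).
$$
Since $G$ is strictly log-concave on $(0,\infty)$, we conclude that $K\le G(s)G(2\be-s)<G(\be)^2=K^*$.

Let $\al<1$ and $\nu\ge6$. Take $s=\frac{3-\al}2-\va<\be$ with $\va>0$ small. Then
$$
Q_{s-1}(n)\ge M_n\bigl(\tfrac12-\va,1\bigr)^\al\ge(E_n-\va\nu)^\al\ge E_n^\al\Bigl(1-\frac{\va\nu}{E_n}\Bigr).
$$
As $\va\to0$, $\delta(s)$ tends to a limit in $(-\nu,0)$. Hence \eqref{reverse} holds for small $\va$.

Let $1<\al\le\frac\nu2-2$, so that $\be\ge1$. Take $s=1-\va$ with $0<\va<\frac14$. For $\frac34\le r\le\frac\nu2$, \eqref{psi} gives $\Psi_n(r)\ge\Psi_n(\frac34)\ge\log(E_n+1)$. Therefore
$$
Q_{s-1}(n)=\frac{\phi_s(n)}{\phi_{s-1}(n)}\exp\int_s^{s+\al-1}\Psi_n(r)\,dr
\ge E_n^\al\Bigl(1-\frac{\va\nu}{E_n}\Bigr)\Bigl(1+\frac{\al-1}{2E_n}\Bigr).
$$
Since $0<\delta(s)=O(\va)$, \eqref{reverse} again holds for small $\va$.

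\emph{Proof of} (iii). We use $G(y)=y^\al(1+O(1/y))$. Taking $g=x_2$ in \eqref{P} gives
$$
K\le\nu^\al\int z^\al d\mu_{\nu+2}=\nu^\al\frac{G(\frac\nu2+1)}{G(\nu+2)}=\Bigl(\frac\nu2\Bigr)^\al\bigl(1+O(\nu^{-1})\bigr).
$$
For large $\nu$ we may use $W_2$, since $\delta(2)=O(1)$. We have
$$
E_n^\al W_2(n)=\frac{n^\al G(2)}{G(n+1)}\cdot\frac{(n+\nu-1)^\al}{G(n+\nu-1-\al)}\,G(2\be-2)\Bigl(1+\frac{\delta(2)}{E_n}\Bigr).
$$
The first factor is at least $1$, because $G(n+1)/G(2)=\prod_{j=2}^n(1+\al/j)\le n^\al$. The product of the others is $(\nu/2)^\al(1+O(\nu^{-1}))$, uniformly in $n$. This is the matching lower bound for $K$.
\end{proof}

For the Rellich inequality we can decide in every dimension whether the Euclidean constant is optimal.

\begin{cor}
For $\al=2$, the inequality \eqref{HR} holds with a finite constant exactly when $d=4$ or $d\ge6$. Among these dimensions,
$$
\int_{\sph}|f|^2d\sigma\le\frac{64}{(d-1)^2(d-5)^2}\min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)^2|\Delta_0f|^2d\sigma
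$$
holds for all $f\in W_2^2$ of zero mean if and only if $d=4,6,7,8$, and the constant is then optimal.
\end{cor}

\begin{proof}
By Theorems \ref{thm:range} and \ref{thm:sharp}, only the validity for $d=8$ remains. Then $\nu=7$, $\be=\frac34$ and $\Lambda_0(s)=s(s+1)(\frac32-s)(\frac52-s)$. In the sectors $\ell\ge1$, Proposition \ref{prop:weights}(a) with $s=-\frac14$ gives the weight $\frac{11}3\Lambda_0^*/((E-\frac{25}{16})(E+\frac{63}{16}))$, which is at least $\Lambda_0^*E^{-2}$.

In the sector $0$ we apply Lemma \ref{lem:Schur}(ii) to $h=u_{3/4}-\frac1{16}u_{-1/4}$. By \eqref{us} and \eqref{shift},
$$
\wh h=\Lambda_0^*\Bigl(E+\frac73+\frac{11(E+5)}{21(16E-145)}\Bigr)\phi_{-\frac14},\qquad
\wh{z^{-2}h}=E\Bigl(E-\frac{25}{16}\Bigr)\Bigl(E+\frac{31}8\Bigr)\phi_{-\frac14}.
$$
Both the positivity of $\wh h$ and the required bound on the weight follow from
$$
E^2+\frac73E+\frac{11E(E+5)}{21(16E-145)}\ge E^2+\frac{37}{16}E-\frac{775}{128},\qquad E=E_n .
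$$
This is clear for $n\ge2$, where $E\ge16$. For $n=1$ we have $E=7$; the left side is $64$ and the right side is less than $60$.
\end{proof}

For $d\ge7$ and $\al\ne1$, the exact value of $c_{d,\al}$ remains open apart from the cases $d=7$, $1<\al<3$ and $d=8$, $\al=2$.

\section{Appendix: Proof of Lemma \ref{lem:key}}

We return to $\al=1$, so that $\nu=4\be+2$. Let $\va\in\{0,\be^{-2}\}$ and $s=\be-\va$, and let $M$ be an integer with $|M-\be^{1/4}|\le1$. Both parities of $M$ are available. Define
$$
h:=\sum_{j=0}^M(-1)^jc_j\,E\phi_{s-j},\qquad c_j:=\prod_{i=1}^j\frac{\rho(s-i+1)}{2i(i+2\va)} .
$$
For large $\be$ we have $s-M>1$, so that all $c_j$, $\rho(s-M)$ and $\phi_{s-M-1}$ are positive. Since $\gamma(s)-\gamma(s-j)=2j(j+2\va)$, the terms produced by \eqref{L2} telescope, and
$$
E\,\CL h-\gamma(s)h=(-1)^{M+1}c_M\,\rho(s-M)\,E\phi_{s-M-1}.
$$
Let $h^+$ correspond to $\va=0$ and $M$ odd, and let $h^-$ correspond to $\va=\be^{-2}$ and $M$ even. Then (i) holds with $\kappa=2\be^2-2\be^{-4}$. For $h^-$ we have $m_n(h_n^-)^2/E_n=O(n^{-1-4\va})$ as $n\to\infty$, which gives (ii).

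It remains to determine the sign of $h_n$. From here on the implied constants are absolute. Let $n\ge\be^2$ and put
$$
x_n:=\frac{2\sqrt3\,\be(\be+\frac13)}{n+\lambda}=j_0\,\frac{N_\nu+\lambda}{n+\lambda}\in(0,2\sqrt3\,].
$$
By \eqref{shift},
$$
\frac{h_n}{E_n\phi_s(n)}=\sum_{j=0}^M(-1)^jq_1\cdots q_j,\qquad
q_i:=\frac{\rho(s-i+1)}{2i(i+2\va)\bigl((n+\lambda)^2-(\lambda-s+i)^2\bigr)} .
$$
For $1\le i\le M$,
\begin{align*}
\rho(s-i+1)&=(s-i+1)(s-i)(4\be-s+i)(4\be-2s+2i)\\
&=6\be^4\Bigl(1+\frac{3-2i}{3\be}+O(i^2\be^{-2})\Bigr),
\end{align*}
while the denominator of $q_i$ is $2i^2(n+\lambda)^2(1+O(\be^{-2}))$. Consequently
$$
q_i=\frac{x_n^2}{4i^2}\Bigl(1-\frac{2i-1}{3\be}+O(i^2\be^{-2})\Bigr),\qquad
q_1\cdots q_j=\frac{(x_n/2)^{2j}}{(j!)^2}\Bigl(1-\frac{j^2}{3\be}+O(j^4\be^{-2})\Bigr).
$$
Now $\sum_j(-1)^j(x/2)^{2j}/(j!)^2=J_0(x)$ and $\sum_j(-1)^jj^2(x/2)^{2j}/(j!)^2=-\frac{x^2}4J_0(x)$. For $0<x\le2\sqrt3$, the terms with $j>M$ contribute $O(\be^{-2})$ to either series. Hence, uniformly for $n\ge\be^2$,
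$$
\frac{h_n}{E_n\phi_s(n)}=\Bigl(1+\frac{x_n^2}{12\be}\Bigr)J_0(x_n)+O(\be^{-2}).
$$

The only zero of $J_0$ in $[0,2\sqrt3\,]$ is $j_0$, and it is simple. So there is an absolute constant $A$ such that $h_n$ has the sign of $j_0-x_n$ whenever $|x_n-j_0|\ge A\be^{-2}$. Since $N_\nu/\be^2\to2\sqrt3/j_0=1.44\ldots$, for large $\be$ we have $\lfloor N_\nu-A\rfloor\ge\be^2$, and $|n-N_\nu|\ge A$ implies
$$
|x_n-j_0|=j_0\frac{|n-N_\nu|}{n+\lambda}\ge\frac{j_0A}{N_\nu+\lambda+A}\ge A\be^{-2}.
$$
As $j_0-x_n$ has the sign of $n-N_\nu$, this proves (iii). \qed

\end{document}
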